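# NONPARAMETRIC SPATIAL AUTOREGRESSION AT THE PARAMETRIC RATE

Claude

*Autonomous unpublished manuscript*

The simultaneous spatial autoregression $Y_i=m(\sum_{j\sim i}Y_j)+e_i$, $i\in\mathbb Z^N$, is considered, where the function $m$ and the density of the i.i.d. errors are both unknown. For smooth contractions $m$, the model is shown to be identified without covariates or instruments. If $m$ is not constant, it can be estimated from $n$ sites at the parametric rate $n^{-1/2}$, uniformly on compact sets. The estimation error converges to a centered Gaussian process. The rate is minimax over classes in which $m'$ stays away from zero on one interval. Without that restriction, the classical nonparametric lower bound applies. The gain is caused by feedback between sites and has no counterpart in time series.

**1. Introduction.** Observations on a grid, such as crop yields, pixel intensities or regional prices, are often modeled by letting each value react to those around it. The standard model is the simultaneous autoregression of Whittle (1954); see the monographs by Cliff and Ord (1981), Cressie (1991) and Guyon (1995). Its nonlinear nearest-neighbor form is

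$$Y_i=m(X_i)+e_i,\qquad X_i:=\sum_{j\sim i}Y_j,\qquad i\in\mathbb Z^N, \tag{1.1}$$

where the sum is over the $2N$ neighbors of $i$ and the $e_i$ are i.i.d.

Hallin, Lu and Tran (2004) proposed a nonparametric approach to spatial (auto)regression, and proved the asymptotic normality of the local linear estimator of $g(x):=\mathrm E[Y_i|X_i=x]$. Their theory has been extended by Gao, Lu and Tjøstheim (2006), Robinson (2011), Jenish (2012) and El Machkouri, Es-Sebaiy and Ouassou (2017), among others. All of this work concerns conditional means. As Hallin, Lu and Tran observe when they simulate (1.1), $g$ is not $m$. The error $e_i$ affects the neighbors of $i$, and therefore the regressor $X_i$.

For linear $m$, this difficulty is overcome by likelihood methods [Whittle (1954), Lee (2004)]. Jenish and Prucha (2012) developed limit theory suited to nonlinear models, and Xu and Lee (2015) treated a known nonlinear transformation. Hoshino (2022) estimated an unknown interaction function in a related model by sieve instrumental variables. Gupta (2026) gives a recent survey. In (1.1) there are no covariates from which to build instruments, and we know of no consistent nonparametric estimator of $m$.

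One might expect $m$ to be harder to estimate than a regression function, for which the optimal pointwise rate with four derivatives is $n^{-4/9}$ [Stone (1980)]. We prove that it is easier. With four derivatives and an unknown error density, every nonconstant contraction $m$ can be estimated at rate $n^{-1/2}$, uniformly on compact sets, with no logarithmic factor and no asymptotic bias.

The reason can be seen on a finite grid. The likelihood contains the Jacobian $\det(I-DW)$, where $W$ is the adjacency matrix and $D=\operatorname{diag}(m'(X_i))$. In a time series the Jacobian equals one. Under feedback it depends on $m'(X_i)$. The density of $X_i$ then carries $m'$, so its distribution function carries $m$ itself, and distribution functions can be estimated at rate $n^{-1/2}$.

Three things are needed to turn this into a proof. The contribution of $m$ must be separated from that of the error density. The Jacobian, which has infinite range, must be controlled. And the poorly estimated tails of $m$ must be kept from contaminating the estimate on compact sets.

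Several ideas come from earlier work. Jacobians are used for identification in finite simultaneous systems by Matzkin (2008) and Mooij, Janzing, Heskes and Schölkopf (2011). Root-$n$ estimation of an unknown function is known in transformation models with exogenous covariates [Horowitz (1996)]. Estimating equations based on integration by parts are due to Almeida and Gidas (1993) and Hyvärinen (2005), and we combine them with minimum distance estimation in a Hilbert space, as in Millar (1984). Our estimator is designed to establish the rate. We make no claim about its efficiency or its computational convenience.

Section 2.1 lists the assumptions, Section 2.2 defines the estimator and Section 2.3 states the preliminary results. The main theorems are in Section 3. Section 4 discusses two examples, and Section 5 contains the remaining proofs.

**2. Estimation of the spatial autoregression function.**

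2.1. *Notation and main assumptions.* Let $N\ge1$, $|k|:=|k_1|+\dots+|k_N|$ and $B_r:=\{k:|k|\le r\}$. Write $j\sim k$ if $|j-k|=1$, and call $k$ even or odd according to the parity of $|k|$. Put $a:=(1,0,\dots,0)$, and let $\delta_k$ be the indicator of site $k$. For a configuration $y\in\mathbb R^{\mathbb Z^N}$, put $(Wy)_k:=\sum_{j\sim k}y_j$ and $\partial_k:=\partial/\partial y_k$.

Fix $\rho\in(0,1)$ and $M\ge2$. Let $\Theta$ be the set of pairs $\theta=(m,\ell)\in C^3(\mathbb R)\times C^1(\mathbb R)$ such that $\int_{-1}^1m=0$ and

$$2N|m'|\le\rho,\qquad |m''|,\ |m'''|,\ |\ell(0)|,\ |\ell'|\le M,\qquad m''',\ \ell'\text{ are }M\text{-Lipschitz}. \tag{2.1}$$

The condition $\int_{-1}^1m=0$ is only a normalization, since the errors need not be centered. Our assumptions are the following.

(A1) The $e_i$ are i.i.d. with a positive density $p$, and $\mathrm E\exp(|e_0|/M)\le M$.

(A2) With $\ell:=p'/p$, the pair $\theta=(m,\ell)$ belongs to $\Theta$.

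(A3) $|m'|\ge c_0>0$ on a given interval $I_0=[\xi-\varepsilon,\xi+\varepsilon]$, $\varepsilon>0$.

Corollary 3.1 removes the need to know $I_0$. For the limit distribution we also require

(A2′) The bounds (2.1) hold with some $\rho'<\rho$ and $M'<M$.

Let $\Theta_0$ be the set of $\theta$ satisfying (A1) and (A2), and $\Theta_1$ the subset satisfying (A3). All three sets are compact under locally uniform convergence, which entails that of $m',m'',m'''$ and $\ell'$. On $\Theta_0$ it also entails convergence of $p$ in $L^1$, by tightness.

The field is observed on $\mathcal I:=\{i:1\le i_q\le n_q,\ q=1,\dots,N\}$, which has $n:=n_1\cdots n_N$ sites. The sides may grow at different rates, subject to

(B) $\min_qn_q/r_n\to\infty$, where $r_n:=\lceil(\log n)^{11}\rceil$.

We fix an arbitrary $t_0>0$. The letters $C,c$ denote positive constants that do not depend on $n$ or on the parameters.

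2.2. *The estimator.* To $y$ and $\theta\in\Theta$ associate $x:=Wy$, $e_k:=y_k-m(x_k)$, $D:=\operatorname{diag}(m'(x_k))$ and

$$G:=W(I-DW)^{-1}=\sum_{l\ge0}W(DW)^l.$$

The matrix $G$ is symmetric and $|G_{jk}|\le C\rho^{|j-k|}$. Define

$$S_z(y):=\ell(e_z)-\sum_{j\sim z}\{m'(x_j)\ell(e_j)+m''(x_j)G_{jj}\}. \tag{2.2}$$

A tilde marks quantities computed from a candidate $\tilde\theta=(\tilde m,\tilde\ell)\in\Theta$. Expectations are taken under the true $\theta$. For a test function $u(y)$, put

$$U_{\tilde\theta}u:=\partial_0u+u\tilde S_0 .$$

By Lemma 2.1 below, $\mathrm E\,U_{\tilde\theta}u=\mathrm E[u(\tilde S_0-S_0)]$, which vanishes at $\tilde\theta=\theta$.

Let $\chi:\mathbb R\to[0,1]$ be smooth, equal to $1$ on $[-1,1]$ and to $0$ outside $[-2,2]$. Put $K:=\chi/\int\chi$, $R(t):=\max(t,0)\chi(t)$ and

$$\omega_r(y):=\prod_{|k|>r}\chi(y_k/|k|^{1/10}).$$

This cutoff allows large values only at very distant sites. We use two families of test functions.

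The first family serves for identification. It is a sequence $u_l=\psi_l\,\omega_{r(l)}$, $l\ge1$, with $r(l)\le l$. Here $\psi_l$ is a smooth function of $(y_k)_{k\in B_{r(l)}}$, supported in $[-l,l]^{B_{r(l)}}$, whose derivatives of order $0$, $1$ and $2$ are bounded by one. We choose the sequence so that, for all integers $r,q\ge 1$, each $C^2$ function with compact support in $(-q,q)^{B_r}$ is a $C^2$ limit of linear combinations of those $\psi_l$ that have $r(l)=r$ and support in this cube. This is possible by separability.

The second family measures $m$ and $\ell$ at a given level $t$. Let $y^\circ_k$ equal $\xi/(2N)$ at odd sites and $0$ at even sites, and set

$$\psi(y):=\prod_{k\in B_3}\chi\big(4N(y_k-y_k^\circ)/\varepsilon\big),\qquad d_1:=\frac1{2N}\sum_{j\sim a}\delta_j,\qquad d_2:=\delta_0-\frac12\sum_{j\sim0}\delta_{2j},$$

$$w_1:=\psi(y-x_ad_1)\,\omega_3(y),\qquad w_2:=\psi(y-y_0d_2)\,\omega_3(y),\qquad Z_1:=x_a,\qquad Z_2:=\tilde e_0 .$$

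For $\iota=1,2$, the weight $w_\iota$ is constant in the direction $d_\iota$, along which $Z_\iota$ increases at unit speed. On the support of $w_1$ we have $x_j\in I_0$ for all $j\sim a$. Define

$$u_{\iota,t}:=R\big(|t|-\operatorname{sgn}(t)Z_\iota\big)\,w_\iota,\qquad t\in\mathbb R .$$

With $\Gamma(t):=\exp(t^8)$, collect the estimating functions into

$$F_{\tilde\theta}(y):=\Big(\frac{U_{\tilde\theta}u_{1,t}}{\Gamma(t)},\ \frac{U_{\tilde\theta}u_{2,t}}{\Gamma(t)},\ e^{-l^9}U_{\tilde\theta}u_l\Big)_{t\in\mathbb R,\ l\ge1}.$$

This is a bounded map into $H:=L^2(\mathbb R)\oplus L^2(\mathbb R)\oplus\ell^2(\mathbb N)$.

For each $i$ with $i+B_{r_n}\subset\mathcal I$, form the configuration equal to $Y_{i+k}$ for $k\in B_{r_n}$ and to $0$ elsewhere. Let $P_nf$ be the average of $f$ over these $n(1+o(1))$ configurations. Choose $\hat\theta=(\hat m,\hat\ell)$ measurably, from a countable dense subset of $\Theta$, so that

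$$\|P_nF_{\hat\theta}\|\le\inf_{\tilde\theta\in\Theta}\|P_nF_{\tilde\theta}\|+n^{-1}. \tag{2.3}$$

Finally we apply one pointwise correction. With $b:=n^{-1/4}$, put

$$U^\circ_{\tilde\theta,t}:=U_{\tilde\theta}\{R(t-x_a)w_1\},\qquad \Phi_{\tilde\theta,t}:=K\Big(\frac{x_a-t}b\Big)w_1\tilde G_{aa},\qquad\hat\beta(t):=-b^{-1}P_n\Phi_{\hat\theta,t}.$$

Our estimator is

$$m^*(t):=\hat m(t)-P_nU^\circ_{\hat\theta,t}\big/\hat\beta(t), \tag{2.4}$$

with $m^*(t):=\hat m(t)$ if $\hat\beta(t)=0$.

2.3. *Preliminaries.* The first lemma justifies the estimating equations. The second shows that feedback cannot cancel out.

LEMMA 2.1. *Let $\theta\in\Theta_0$.*

(i) *Equation* (1.1) *has a unique integrable stationary solution, and $\mathrm E\exp(c|Y_0|)\le C$.*

(ii) *Given the other coordinates, $Y_z$ has a positive density with logarithmic derivative $S_z$. Consequently,*

$$\mathrm E[\partial_zf+fS_z]=0 \tag{2.5}$$

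*for every bounded $f$ that is Lipschitz with bounded support in $y_z$, uniformly in the other coordinates.*

LEMMA 2.2. *If the numbers $m'(x_j)$, $j\sim z$, are all positive or all negative, then $G_{zz}$ has their sign and $|G_{zz}|\ge\frac14(1-\rho)\sum_{j\sim z}|m'(x_j)|$.*

For the proofs see Section 5.1.

Next we study $\Psi(\tilde\theta):=\mathrm EF_{\tilde\theta}(Y)$. Let $\mu_\iota$ be the density of $Z_\iota$ under the measure $w_\iota\,d\mathrm P$, and $\beta$ the density of $Z_1$ under $-w_1\tilde G_{aa}\,d\mathrm P$. We represent a pair of functions $h=(h_1,h_2)$ by

$$\zeta:=(\mu_1h_1/\Gamma,\ \mu_2h_2/\Gamma).$$

Let $\mathcal E$ be the closed subspace of those $\zeta\in L^2\oplus L^2$ for which

$$\int_{-1}^1h_1=\int_{-1}^1h_2=\int_{-1}^1\tau h_2(\tau)\,d\tau=0. \tag{2.6}$$

The pair *associated with* $\tilde\theta$ is defined by $h_1=\tilde m-m$, $h_2''=\tilde\ell-\ell$ and (2.6). All these objects may depend on $(\theta,\tilde\theta)\in\Theta_0\times\Theta$.

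LEMMA 2.3. (i) *The functions $\mu_\iota$ and $\beta$ are continuous in $(\theta,\tilde\theta,t)$ and uniformly Lipschitz on compact sets of $t$. Moreover, $|\log\mu_\iota(t)|\le C(1+t^2)$ and $|\beta|\le C\mu_1$.*

(ii) *For the pair associated with $\tilde\theta$, we have $\Psi(\tilde\theta)=A_{\theta,\tilde\theta}\,\zeta$, where*

$$A_{\theta,\tilde\theta}=\mathcal M+\mathcal K,\qquad\mathcal M\zeta:=(\beta\zeta_1/\mu_1,\ \zeta_2,\ 0).$$

*The operator $\mathcal K:L^2\oplus L^2\to H$ is Hilbert–Schmidt, and is continuous in $(\theta,\tilde\theta)$ for the Hilbert–Schmidt norm.*

(iii) *For the same pair and $|t|\le t_0$, we have $\mathrm EU^\circ_{\tilde\theta,t}=\beta(t)h_1(t)+\langle\kappa_t,\zeta\rangle$, where $\kappa_t\in L^2\oplus L^2$ is continuous in $(\theta,\tilde\theta,t)$.*

For the proof see Section 5.2.

LEMMA 2.4. (i) *If $\theta\in\Theta_0$ and $\Psi(\tilde\theta)=0$, then $\tilde\theta=\theta$.*

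(ii) *If $\theta\in\Theta_1$, then $A_{\theta,\theta}$ is injective on $\mathcal E$.*

For the proof see Section 5.3. Together, the last three lemmas show that the problem is well posed.

LEMMA 2.5. *For all $\theta\in\Theta_1$ and $\tilde\theta\in\Theta$, the associated $\zeta$ satisfies $\|\Psi(\tilde\theta)\|\ge c\|\zeta\|$. Also, $A_{\theta,\theta}$ is bounded below on $\mathcal E$.*

PROOF. Suppose that $(\theta_l,\tilde\theta_l)\to(\theta,\theta)$ with $\theta\in\Theta_1$, and that unit vectors $\zeta_l$ satisfying (2.6) have $A_{\theta_l,\tilde\theta_l}\zeta_l\to0$. Along a subsequence, $\zeta_l$ converges weakly to some $\zeta\in\mathcal E$. By Lemma 2.3, $\mathcal K_l\zeta_l\to\mathcal K\zeta$ strongly and $\mathcal M_l\zeta_l\to\mathcal M\zeta$ weakly. Hence $A_{\theta,\theta}\zeta=0$, and $\zeta=0$ by Lemma 2.4(ii). It follows that $\mathcal M_l\zeta_l\to0$ strongly. This is impossible, since (A3) and Lemma 2.2 give $|\beta|\ge c\mu_1$ for large $l$.

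The second assertion follows at once. If the first one failed, we would find $(\theta_l,\tilde\theta_l)\to(\theta,\tilde\theta)$ with $\|\Psi(\tilde\theta_l)\|/\|\zeta_l\|\to0$. The associated $\zeta_l$ are bounded, so $\Psi(\tilde\theta)=0$ by continuity. Then $\tilde\theta=\theta$ by Lemma 2.4(i), a case we have just excluded. □

The last lemma concerns $\mathbb G_nf:=\sqrt n(P_nf-\mathrm Ef(Y))$. Put

$$\|\tilde\theta-\theta\|_L:=\sup_{[-L,L]}\Big(\sum_{q=0}^2|\tilde m^{(q)}-m^{(q)}|+|\tilde\ell-\ell|\Big),$$

and let $L_n:=(\log n)^{1/9}$ and $\mathcal N_n:=\{\tilde\theta\in\Theta:\|\tilde\theta-\theta\|_{L_n}\le e^{-2L_n}\}$.

LEMMA 2.6. *Under* (B), *the following bounds hold uniformly in $\theta\in\Theta_0$ and $|t|\le t_0$.*

(i) *$\|\mathbb G_nF_{\tilde\theta}\|+|\mathbb G_n\Phi_{\tilde\theta,t}|=O_P((\log n)^C)$, uniformly in $\tilde\theta\in\Theta$.*

(ii) *$\|\mathbb G_n(F_{\tilde\theta}-F_\theta)\|+|\mathbb G_n(U^\circ_{\tilde\theta,t}-U^\circ_{\theta,t})|=o_P(1)$, uniformly in $\tilde\theta\in\mathcal N_n$.*

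(iii) *$\|\mathbb G_nF_\theta\|+|\mathbb G_nU^\circ_{\theta,t}|=O_P(1)$.*

*For fixed $\theta$, the pair $(\mathbb G_nF_\theta,\mathbb G_nU^\circ_{\theta,\cdot})$ converges in law in $H\times\ell^\infty[-t_0,t_0]$ to a centered Gaussian element whose second component is continuous.*

For the proof see Section 5.4.

**3. Identification, rate and asymptotic normality.**

3.1. *Main results.* Identification and consistency do not require (A3).

THEOREM 3.1. *Distinct elements of $\Theta_0$ generate distinct laws of the field. Under* (A1), (A2) *and* (B), *$\hat\theta\to\theta$ in probability in $\Theta$.*

PROOF. If $\theta$ and $\tilde\theta$ generate the same law, then $\Psi(\tilde\theta)=0$, and Lemma 2.4(i) applies. Next, (2.3) and Lemma 2.6(i) give

$$\|\Psi(\hat\theta)\|=O_P\big(n^{-1/2}(\log n)^C\big). \tag{3.1}$$

The map $\Psi$ is continuous on the compact set $\Theta$ and vanishes only at $\theta$. □

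THEOREM 3.2. *Under* (B), *for every $t_0>0$,*

$$\lim_{\lambda\to\infty}\ \limsup_{n\to\infty}\ \sup_{\theta\in\Theta_1}\mathrm P_\theta\Big(\sqrt n\sup_{|t|\le t_0}|m^*(t)-m(t)|>\lambda\Big)=0 .$$

PROOF. All bounds below are uniform over $\Theta_1$ and $|t|\le t_0$. Let $\hat h$ and $\hat\zeta$ be associated with $\hat\theta$. By (3.1) and Lemma 2.5, $\|\hat\zeta\|=O_P(n^{-1/2}(\log n)^C)$.

A function $f$ on a unit interval with $2M$-Lipschitz third derivative and $\|f\|_2\le1$ satisfies

$$\sup|f^{(q)}|\le C\|f\|_2^{(8-2q)/9},\qquad q=0,1,2. \tag{3.2}$$

Indeed, Taylor approximation on intervals of length $\eta\le 1$ gives the bound $C(\eta^{-q-1/2}\|f\|_2+\eta^{4-q})$, and we take $\eta=\|f\|_2^{2/9}$. Since $\Gamma/\mu_\iota\le n^{o(1)}$ on $[-L_n,L_n]$, it follows that $\hat\theta\in\mathcal N_n$ with probability tending to one. Lemma 2.6(ii) then yields

$$\sqrt nP_nF_{\hat\theta}=\mathbb G_nF_\theta+A_{\theta,\hat\theta}\sqrt n\,\hat\zeta+o_P(1). \tag{3.3}$$

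By (2.3), the left side has norm at most $\|\mathbb G_nF_\theta\|+n^{-1/2}$. Hence $\sqrt n\,\hat\zeta=O_P(1)$ by Lemma 2.5, and $\hat h_1(t)=O_P(n^{-4/9})$ by (3.2).

In the rest of this proof, $\beta$ and $\kappa_t$ are evaluated at $(\theta,\hat\theta)$. By Lemmas 2.2 and 2.3, $|\beta(t)|\ge c$ with probability tending to one. By Lemmas 2.3(i) and 2.6(i), $\hat\beta(t)-\beta(t)=O_P(n^{-1/4}(\log n)^C)$. Lemmas 2.3(iii) and 2.6(ii) give

$$\sqrt nP_nU^\circ_{\hat\theta,t}=\mathbb G_nU^\circ_{\theta,t}+\sqrt n\,\beta(t)\hat h_1(t)+\langle\kappa_t,\sqrt n\,\hat\zeta\rangle+o_P(1).$$

Insert this in (2.4). Because $\frac49+\frac14>\frac12$, the term $\sqrt n\,\hat h_1(1-\beta/\hat\beta)$ is negligible. Therefore

$$\sqrt n\,(m^*(t)-m(t))=-\frac{\mathbb G_nU^\circ_{\theta,t}+\langle\kappa_t,\sqrt n\,\hat\zeta\rangle}{\beta(t)}+o_P(1), \tag{3.4}$$

which is $O_P(1)$. □

We now fix $\theta\in\Theta_1$ and evaluate everything at $(\theta,\theta)$. Let $A$ be the restriction of $A_{\theta,\theta}$ to $\mathcal E$. By Lemma 2.5, $A^\dagger:=(A^*A)^{-1}A^*$ is bounded. Define

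$$\Lambda_t:=-\{U^\circ_{\theta,t}-\langle\kappa_t,A^\dagger F_\theta\rangle\}/\beta(t).$$

For a function $f$ of the configuration, write $f^{(i)}(y):=f(y_{i+\cdot})$.

THEOREM 3.3. *Let* (A1)–(A3), (A2′) *and* (B) *hold. Then $\sqrt n(m^*-m)$ converges in law in $\ell^\infty[-t_0,t_0]$ to a centered Gaussian process with continuous paths and covariance*

$$\Sigma(t,t')=\sum_{i\in\mathbb Z^N}\mathrm E\big[\Lambda_t(Y)\,\Lambda_{t'}^{(i)}(Y)\big].$$

*Moreover, $\Sigma(t,t)>0$ for every $t$.*

PROOF. The elements $\zeta$ that represent smooth, compactly supported pairs $h$ satisfying (2.6) are dense in $\mathcal E$. For such a pair, (A2′) ensures that $(m+h_1/\sqrt n,\ \ell+h_2''/\sqrt n)\in\mathcal N_n$ for large $n$. Using this competitor in (2.3), we obtain from (3.3) and Lemmas 2.3 and 2.6 that

$$\|\mathbb G_nF_\theta+A_{\theta,\hat\theta}\sqrt n\,\hat\zeta\|\le\|\mathbb G_nF_\theta+A\zeta\|+o_P(1). \tag{3.5}$$

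Consider a deterministic sequence of outcomes along which $\hat\theta\to\theta$, $\mathbb G_nF_\theta\to v$, $\sqrt n\,\hat\zeta\to\zeta^*$ weakly, and the remainders in (3.5) tend to zero for a countable dense set of $\zeta$. Then $\zeta^*\in\mathcal E$. Weak lower semicontinuity of the norm gives $\|v+A\zeta^*\|\le\|v+A\zeta\|$ for all $\zeta\in\mathcal E$. Thus $\zeta^*=-A^\dagger v$. Since $\{\kappa_t:|t|\le t_0\}$ is compact, along this sequence

$$\sup_{|t|\le t_0}\big|\langle\kappa_t,\sqrt n\,\hat\zeta+A^\dagger\mathbb G_nF_\theta\rangle\big|\to0 .$$

This convergence also holds in probability. Otherwise, the tightness of $\mathbb G_nF_\theta$ and of $\|\sqrt n\,\hat\zeta\|$ would let us select such a sequence of outcomes along which it fails.

Now (3.4) becomes $\sqrt n(m^*(t)-m(t))=\mathbb G_n\Lambda_t+o_P(1)$, uniformly in $t$, and Lemma 2.6 gives the limit. The formula for $\Sigma$ and its positivity are obtained in Sections 5.4 and 5.5. □

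The interval in (A3) can be selected from the data. Enumerate the nondegenerate compact intervals with rational endpoints as $I_1,I_2,\dots$, and compute $\hat m$ with an arbitrary $I_0$. Let $\hat l$ be the least $l\le n$ with $\min_{I_l}|\hat m'|>1/l$, or $1$ if there is none. Let $m^{**}$ be the estimator (2.4) built on $I_{\hat l}$.

COROLLARY 3.1. *Under* (A1), (A2) *and* (B), *if $m$ is not constant, then $\sup_{|t|\le t_0}|m^{**}(t)-m(t)|=O_P(n^{-1/2})$.*

PROOF. Some $l_0$ satisfies $\min_{I_{l_0}}|m'|>1/l_0$. By Theorem 3.1, with probability tending to one, $\hat l\le l_0$ and $\min_{I_{\hat l}}|m'|\ge1/\hat l$. Thus $m^{**}$ is one of finitely many estimators to which Theorem 3.2 applies. □

3.2. *Lower bounds.* The rate in Theorem 3.2 is optimal, and a condition such as (A3) is needed to attain it uniformly.

THEOREM 3.4. *Let $c_0<\rho/(2N)$. There is $c>0$ such that, for all large $n$ and every estimator $\check m$,*

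$$\sup_{\theta\in\Theta_1}\mathrm P_\theta\big(|\check m(1)-m(1)|\ge cn^{-1/2}\big)\ge c,\qquad\sup_{\theta\in\Theta_0}\mathrm P_\theta\big(|\check m(0)-m(0)|\ge cn^{-4/9}\big)\ge c .$$

For the proof see Section 5.6. The second bound arises near $m\equiv0$, where feedback disappears.

**4. Examples.**

(a) *Whittle's model.* Let $m(x)=\alpha x$ with $0<|\alpha|<1/(2N)$, and let the errors be standard normal. Since $\operatorname{Cov}(e_0,X_0)=G_{00}$, the regression function is $g(x)=\{\alpha+G_{00}/\operatorname{Var}X_0\}x$. By Lemma 2.2, $G_{00}\neq0$, so local linear fitting is inconsistent for $m$. In contrast, $m^*$ attains the parametric rate without using linearity or normality.

(b) *The sine model.* Let $m(x)=\alpha\sin x$ with $0<|\alpha|<1/(2N)$, and let the errors be normal or logistic. All our assumptions hold with $I_0=[-1,1]$ and suitable constants. The simulations of Hallin, Lu and Tran (2004) use $\alpha=1$ and $N=2$. That model is not a contraction, and our results do not cover it.

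**5. Proofs.**

5.1. *Proofs of Lemmas* 2.1 *and* 2.2.

PROOF OF LEMMA 2.1. The map $y\mapsto e+m(Wy)$ is a contraction for the norm $\sum_k\rho^{|k|/2}|y_k|$, which is a.s. finite for every integrable stationary field. This gives existence and uniqueness. By iteration, the solutions for two error configurations satisfy

$$|Y_i-Y_i'|\le C\sum_k\rho^{|i-k|}|e_k-e_k'|. \tag{5.1}$$

Taking $e'\equiv-m(0)$, for which $Y'=0$, and using Jensen's inequality, we get the exponential moment.

Differentiating (1.1) gives $\partial Y/\partial e=(I-DW)^{-1}$ and $\partial X/\partial e=G$. Let $f$ be a smooth, compactly supported function of finitely many coordinates. By the chain rule,

$$\partial_zf=\frac{\partial f(Y)}{\partial e_z}-\sum_{j\sim z}m'(X_j)\frac{\partial f(Y)}{\partial e_j}.$$

Integrate each term by parts in $e_z$ or $e_j$. Since $\partial m'(X_j)/\partial e_j=m''(X_j)G_{jj}$, the result is (2.5).

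Applied to product functions, this shows that the conditional law $\pi$ of $Y_z$ a.s. solves $\pi'=S_z\pi$ in the sense of distributions. As $S_z$ is continuous in $y_z$, the density of $\pi$ is proportional to $\exp\int_0^{y_z}S_z$. This gives (2.5) in general. □

PROOF OF LEMMA 2.2. Write $D=\Delta J\Delta$, where $\Delta=|D|^{1/2}$ and $J$ is diagonal with entries $\pm1$. Put $Q:=\Delta W\Delta$ and $f:=\Delta W\delta_z$. Then $\|Q\|\le\rho$, and the series for $G$ gives $G_{zz}=\langle f,v\rangle$ with $v:=(J-Q)^{-1}f$. By assumption $Jf=\pm f$. Hence

$$\pm G_{zz}=\langle(J-Q)v,Jv\rangle\ge(1-\rho)\|v\|^2\ge\tfrac14(1-\rho)\|f\|^2.\qquad\square$$

5.2. *Proof of Lemma* 2.3.

*Densities.* Let $T(y)$ equal $y_z$ plus a function of the other coordinates. Let $Y'$ be $Y$ with $Y_z$ reset so that $T=\tau$. By Lemma 2.1(ii), the density of $T$ under $f\,d\mathrm P$ is

$$p_T[f](\tau):=\mathrm E\Big[K(Y_z)f(Y')\exp\int_{Y_z}^{Y'_z}S_z\,dy_z\Big]. \tag{5.2}$$

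If the coordinates in $z+B_2$ are bounded by $L\ge1$ on the support of $f$, then

$$|p_T[f]|\le e^{CL^2}\sup|f|. \tag{5.3}$$

Every expression (5.2) used below is continuous in $\tau$ and in the parameters. To see this, let $\theta_l\to\theta$ and couple the errors by quantile transforms. By (5.1), the fields converge coordinatewise in $L^1$. The integrands are bounded, and are continuous under coordinatewise convergence except for the factor $\omega_r$. That factor equals a finite product outside an event of uniformly small probability.

We also note that

$$\mathrm E[\psi'\omega_r]>0\quad\text{for every continuous }\psi'\ge0,\ \psi'\not\equiv0,\text{ on }\mathbb R^{B_r}. \tag{5.4}$$

Indeed, the event $\{|Y_k|\le|k|^{1/10}\text{ for all }|k|>r'\}$ has positive probability for large $r'$. By Lemma 2.1(ii), the remaining coordinates can be confined to given intervals one at a time.

*An exact linear representation.* For a pair $h$ of $C^2$ functions, put

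$$\varphi_j:=h_2''(\tilde e_j)-h_1(x_j)\int_0^1\ell'\big((1-s)e_j+s\tilde e_j\big)\,ds$$

and

$$\sigma_h:=\varphi_0-\sum_{j\sim0}\Big\{\tilde m'(x_j)\varphi_j+\ell(e_j)h_1'(x_j)+\tilde G_{jj}h_1''(x_j)+m''(x_j)\sum_k\tilde G_{jk}G_{kj}h_1'(x_k)\Big\}. \tag{5.5}$$

If $h$ is associated with $\tilde\theta$, then $\varphi_j=\tilde\ell(\tilde e_j)-\ell(e_j)$. Since $\tilde G-G=\tilde G(\tilde D-D)G$, it follows that $\sigma_h=\tilde S_0-S_0$. Thus $\mathrm EU_{\tilde\theta}u=\mathrm E[u\sigma_h]$. We define $A_{\theta,\tilde\theta}$ by the linear forms $h\mapsto\mathrm E[u\sigma_h]$, with the same weights as in $F_{\tilde\theta}$.

The function $\sigma_h$ is a sum of terms $f\,h_{\iota'}^{(q)}(T)$ with $q\le2$. Here either $\iota'=1$ and $T=x_k$, or $\iota'=2$ and $T=\tilde e_k$ with $k\in B_1$. Because $\partial_zG_{jk}=\sum_{i\sim z}G_{ji}m''(x_i)G_{ik}$, the coefficient $f$ and its derivatives up to order $q$ are bounded by $C\rho^{|k|}(1+\max_{B_2}|y_i|)$.

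Fix $\iota$, write $Z=Z_\iota$, $w=w_\iota$, $\mu=\mu_\iota$, and consider $u_{\iota,t}$. Call a term *principal* if $T=Z$.

*The principal terms.* On the support of $w$,

$$y_k=Z\,d_{\iota,k}+O\big((1+|k|)^{1/10}\big). \tag{5.6}$$

Let $\partial$ be the derivative in the direction $d_\iota$, and $S:=\sum_zd_{\iota,z}S_z$. Then $\partial w=0$ and $\partial Z=1$. On the support of $w$, we have $|S|+|\partial S|\le C(1+|Z|)$. By (2.5),

$$p_Z[wf]'=p_Z[w(\partial f+fS)]. \tag{5.7}$$

In particular, $|\mu'(\tau)|\le C(1+|\tau|)\mu(\tau)$. By (5.4), $\mu$ is not identically zero, so it is positive. Continuity and compactness bound $\mu(0)$ above and below. Together with (5.7), this proves (i).

The principal terms contribute

$$\int R(|t|-\operatorname{sgn}(t)\tau)\,(\gamma_2h_\iota''+\gamma_1h_\iota'+\gamma_0h_\iota)(\tau)\,d\tau .$$

Here $\gamma_2=\beta$ if $\iota=1$, while $\gamma_2=\mu_2$ and $\gamma_1=\gamma_0=0$ if $\iota=2$. By (5.7), $\gamma_q$ and its derivatives up to order $q$ are bounded by $C(1+|\tau|)^2\mu$. Also $|\gamma_1|\le C(1+|\tau|)\mu$.

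Integrate by parts. Since $R''$ is a unit mass at zero plus a bounded function, we obtain $\gamma_2(t)h_\iota(t)$ plus an integral of $h_\iota$ over the interval of length two that starts at $t$ and extends toward the origin. The first part gives $\mathcal M$.

To pass to the variable $\zeta$ and to the weight in $F_{\tilde\theta}$, we multiply the kernel of the second part by $\Gamma(\tau)/\{\Gamma(t)\mu(\tau)\}$. For $|t|\ge2$ and $\tau$ in that interval, $t^8-\tau^8\ge|t|^7|t-\tau|$. So the resulting kernel is bounded by

$$C(1+|t|)^2\exp(-|t|^7|t-\tau|)\,1\{|t-\tau|\le2\}. \tag{5.8}$$

This bound is square integrable on $\mathbb R^2$.

*The other terms.* For each $T\ne Z$ there is a vector field $V$ with $VT=1$ and $VZ=0$:

| $T$ | $Z=x_a$ | $Z=\tilde e_0$ |
|---|---|---|
| $x_k$, $k\ne0$ | $\partial_z$, with $z\sim k$, $z\not\sim a$ | $\partial_z$, with $z\sim k$, $z\notin B_1$ |
| $x_0$ | $\partial_a$ | $\partial_a+\tilde m'(x_0)\partial_0$ |
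| $\tilde e_0$ | $\partial_0-\partial_{2a}$ | (principal) |
| $\tilde e_j$, $j\sim0$ | $\partial_j$ | $\partial_j-\partial_{-j}$ |

For $V=\sum_zv_z\partial_z$, put $V^*f:=-\sum_z\{\partial_z(v_zf)+v_zfS_z\}$. Since $VZ=0$, $q$ applications of (2.5) turn the expectation of the term into

$$\mathrm E\big[R(|t|-\operatorname{sgn}(t)Z)\,f_T\,h_{\iota'}(T)\big],\qquad f_T:=(V^*)^q(wf). \tag{5.9}$$

Only derivatives of $m,\tilde m$ up to order three, and of $\ell$ up to order one, occur here.

Apart from $(Wd_1)_a=1$, all entries of $Wd_1$ and $Wd_2$ are at most $\frac12$ in modulus, and those at even sites vanish. Also $d_{1,0}\le\frac12$ and $|\tilde m'|\le\frac12$. By (5.6), on the support of the integrand in (5.9),

$$|T|\le|t|/2+C(1+|k|)^{1/10}. \tag{5.10}$$

Thus every other argument lies at about half the level $t$ or less, unless the site is very distant.

By (5.3), expression (5.9) is the integral of $h_{\iota'}(\tau)$ against a kernel that is bounded by $C\rho^{|k|}\exp(Ct^2+C|k|^{1/5})$ and vanishes outside the range (5.10). On that range,

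$$e^{\tau^2}\Gamma(\tau)/\mu_{\iota'}(\tau)\le Ce^{2\tau^8}\le C\exp\big(t^8/4+C|k|^{4/5}\big).$$

Since $\sum_k\rho^{|k|}\exp(C|k|^{4/5})<\infty$, the sum of all these kernels, after passing to $\zeta$ and dividing by $\Gamma(t)$, is bounded by

$$C\exp(-t^8/2-\tau^2). \tag{5.11}$$

For $u_l$, treat every term as in (5.9), using any $\partial_z$ with $\partial_zT=1$. Now $|T|\le C(l+|k|^{1/10})$, and the weighted kernel is bounded by $C\exp(-l^9+Cl^8-\tau^2)$.

All the kernels are continuous in the parameters, and their bounds are square integrable. Dominated convergence gives (ii). The same computation with $R(t-x_a)$ and $|t|\le t_0$ gives (iii). □

5.3. *Proof of Lemma* 2.4. In case (i), let $h$ be associated with $\tilde\theta$. In case (ii), put $\tilde\theta=\theta$ and let $h$ be represented by some $\zeta\in\mathcal E$ with $A_{\theta,\theta}\zeta=0$. In both cases we must show that $h=0$.

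After the integrations by parts above, $\mathrm E[\psi'\omega_r\sigma_h]$ is a bilinear form in $\psi'$ and $\zeta$. It is continuous in $\zeta$, and continuous in $\psi'$ for the $C^2$ norm when the supports lie in a fixed cube. By the choice of the $\psi_l$,

$$\mathrm E[\psi'\omega_r\sigma_h]=0\qquad\text{for all }r\ge1\text{ and }\psi'\in C_c^2(\mathbb R^{B_r}). \tag{5.12}$$

In case (ii) this is understood, for the moment, in the integrated form.

*Regularity in case* (ii). Apply (5.12) to $\phi(Z_\iota)w_\iota$, where $\phi$ is smooth with compact support. In the sense of distributions,

$$\gamma_2h_\iota''+\gamma_1h_\iota'+\gamma_0h_\iota+\varkappa=0,\qquad\varkappa:=\sum p_{Z_\iota}[f_Th_{\iota'}(T)], \tag{5.13}$$

where the sum is over the nonprincipal terms. The estimates of Section 5.2 show that $\varkappa$ is locally integrable. We have $\gamma_q\in C^q$, and $|\gamma_2|\ge c\mu_\iota>0$ by Lemma 2.2. Integrating (5.13) shows first that $h_\iota$ is locally absolutely continuous, and then that it is $C^1$.

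The bounds (5.8) and (5.11) have $L^2(d\tau)$ norms that are bounded in $t$. So the equation $\mathcal M\zeta=-\mathcal K\zeta$ shows that $\zeta$ is bounded. Hence $|h_\iota(t)|\le C'\exp(C't^8)$ for some $C'$. It follows that $\varkappa$ is continuous and satisfies a bound of the same form.

By (5.13), $h_\iota$ is $C^2$. Since $|\gamma_1/\gamma_2|\le C(1+|t|)$, Gronwall's inequality gives a bound of the same form for $h_\iota'$. The series (5.5) therefore converges uniformly on each set $\{y:|y_k|\le L(1+|k|)^{1/10}\text{ for all }k\}$, and (5.12) holds literally.

*A pointwise identity.* In both cases,

$$\sigma_h(y)=0\qquad\text{for every bounded configuration }y. \tag{5.14}$$

Suppose instead that $\sigma_h(y)\ne0$. By dominated convergence, $\sigma_h$ has a constant sign on the support of $\psi'\omega_r$, provided that $r$ is large and $\psi'\ge0$ is concentrated near $(y_k)_{k\in B_r}$. This contradicts (5.4) and (5.12).

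*Solving* (5.14). Write $\varphi_j=\varphi(x_j,y_j)$, where

$$\varphi(s,t)=\begin{cases}\tilde\ell(t-\tilde m(s))-\ell(t-m(s)),&\text{in case (i)},\\ h_2''(t-m(s))-\ell'(t-m(s))h_1(s),&\text{in case (ii)}.\end{cases}$$

The terms of (5.5) that contain $G$ or $\tilde G$ depend on $y$ only through $x=Wy$. We eliminate them by moving $y$ within the kernel of $W$. The configuration

$$v_k:=\prod_{q=1}^N\cos(\pi k_q/2)$$

is bounded and satisfies $Wv=0$, $v_0=1$, and $v_j=0$ for $j\sim0$. Adding a multiple of $v$ to $y$ changes only the second argument of $\varphi(x_0,y_0)$ in (5.5). Since $x_0$ and $y_0$ are arbitrary, $\varphi(s,t)$ does not depend on $t$.

Suppose first that $h_1$ is constant. Then $h_1=0$ by (2.6), so $h_2''$ is a constant $c_2$. In that case $\sigma_h=c_2\{1-\sum_{j\sim0}m'(x_j)\}$. The braces are at least $1-\rho$, so $c_2=0$, and $h_2=0$ by (2.6).

Now suppose that $h_1$ is not constant. In case (i), $\tilde\ell'(t-h_1(s))=\ell'(t)$ for all $s,t$. The range of $h_1$ contains an interval, so $\tilde\ell'$ and $\ell'$ equal the same constant. In case (ii), comparing two values of $h_1$ shows that $\ell'$ and $h_2''$ are constant. In both cases,

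$$\ell'\equiv-c_1,\qquad\varphi(s,t)=c_1h_1(s)+c_2,$$

where $c_1>0$ because $p$ is integrable.

The translate $(v_{k-a})_k$ also lies in the kernel of $W$. On $B_1$ it equals $\delta_a-\delta_{-a}$. Adding it to $y$ in (5.14) gives $h_1'(x_a)=h_1'(x_{-a})$. The values $x_a$ and $x_{-a}$ can be chosen freely, so $h_1'$ is a constant $\alpha\ne0$.

Finally take $y\equiv s/(2N)$, so that $x\equiv s$. The terms containing $G$ or $\tilde G$ are now bounded, and

$$\sigma_h=c_1\alpha\big[s\{1-2N\tilde m'(s)\}+s-2Nm(s)\big]+O(1).$$

For $s>0$, the bracket is at least $2(1-\rho)s-O(1)$. Letting $s\to\infty$ contradicts (5.14). □

5.4. *Proof of Lemma* 2.6.

*Two continuity estimates.* Let $f$ be $F_{\tilde\theta}$, $R(t-x_a)w_1\tilde S_0$ or $\Phi_{\tilde\theta,t}$. These functions are uniformly bounded. Suppose that $|y_k-y_k'|\le\eta\le1$ on $B_r$, where $r\ge3$, and that $|y_k|,|y_k'|\le|k|^{1/10}$ outside $B_r$. Then

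$$\|f(y)-f(y')\|\le C_f\,(r^N\eta+\rho^r)^{1/2}, \tag{5.15}$$

where $C_f=C$ for the first two functions and $C_f=C/b$ for the third.

Indeed, the cutoff factors outside $B_r$ equal one, and the diagonal entries of $\tilde G$ on $B_1$ change by $O(\eta+\rho^r)$. The components with $r(l)>r$ contribute $O(\rho^r)$ because of their weights. The remaining factors are Lipschitz, with polynomially growing constants that the weights absorb. The only exception is the jump of $R'$, which produces the square root in $L^2(dt)$.

Similarly, replacing $\tilde\theta$ by $\theta'$ changes $f$ in the uniform norm by at most

$$C\|\tilde\theta-\theta'\|_L^{1/2}+Ce^{-L}\qquad\text{for every }L\ge1. \tag{5.16}$$

Here an argument of $\tilde m$ or $\tilde\ell$ can leave $[-L,L]$ only in a component with $|t|\ge cL$ or $l\ge cL$, or at a site with $|k|\ge cL^{10}$. All such contributions are $O(e^{-L})$.

The functions $\tilde m''$ and $\tilde\ell$ have Lipschitz derivatives. So $\Theta$ can be covered by $\exp(CL^C\eta^{-1/2})$ balls of $\|\cdot\|_L$-radius $\eta$ [van der Vaart and Wellner (1996), Theorem 2.7.1]. Take $L$ of order $\log(1/\eta)$ in (5.16), and discretize $t$ on a grid. For each of the three families, the covering numbers in the uniform norm then satisfy

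$$\log\mathcal C(\eta)\le C(\log n)\,\eta^{-3/2}. \tag{5.17}$$

*Localization.* To define $Y^{[r]}$, solve (1.1) with the errors outside $B_{2r}$ replaced by zero, and then set the coordinates outside $B_r$ to zero. Except on an event of probability at most $C\exp(-cr^{1/10})$, we have $|Y_k|\le|k|^{1/10}$ for $|k|>r$ and $|e_k|\le|k|$ for $|k|>2r$. In that case (5.1) gives $|Y_k-Y_k^{[r]}|\le C\rho^{r/2}$ on $B_r$. By (5.15),

$$\mathrm E\sup_f\|f(Y)-f(Y^{[r]})\|^4\le CC_f^4\exp(-cr^{1/10}). \tag{5.18}$$

The same bound holds with $Y1_{B_r}$ in place of $Y^{[r]}$. At $r=r_n$ it is smaller than any power of $1/n$.

*Proof of* (i) *and* (ii). By (5.18), we may replace each summand of $P_nf$ by the corresponding translate of $f(Y^{[r_n]})$. The sum then splits into $(4r_n+1)^N$ sums of independent terms.

A sum of $q$ independent, centered elements of a Hilbert space, each of norm at most $\delta$, has norm exceeding $s$ with probability at most $2\exp\{-s^2/(2q\delta^2)\}$ [Pinelis (1994)]. The norm of each of our sums is therefore a sub-Gaussian process for the uniform distance on $f$. Its expected supremum is bounded by Dudley's entropy integral [van der Vaart and Wellner (1996), Corollary 2.2.8]. By (5.17), over any subfamily, or family of differences, bounded by $\delta\le C$,

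$$\mathrm E\sup_f\|\mathbb G_nf\|\le C(\log n)^C\delta^{1/4}+o(1).$$

Taking $\delta=C$ gives (i). On $\mathcal N_n$, (5.16) allows $\delta=Ce^{-L_n}$, which gives (ii).

*Proof of* (iii) *and of the convergence in law.* The function $U^\circ_{\theta,t}$ has mean zero. It equals $-1\{x_a\le t\}w_1$ plus a bounded function that is Lipschitz in $t$. Since $\mu_1$ is locally bounded, the indicator does not affect the approximation rate in (5.18) for each fixed $t$. With probability tending to one, truncation to $B_{r_n}$ changes none of the cutoffs $\omega_3$ in the sample. We may thus work with the untruncated translates of $Y$.

For $f=F_\theta$ or $f=U^\circ_{\theta,t}$, write $f(Y)=\sum_{r\ge0}\Delta_r$, where the $\Delta_r$ are the martingale differences for the $\sigma$-fields $\sigma(e_k:k\in B_r)$. By (5.18), $\|\Delta_r\|_4\le C\exp(-cr^{1/10})$. The sum of the translates of $\Delta_r$ splits into $(2r+1)^N$ sums of independent terms. After normalization, its $L^2$ norm is at most $C(1+r)^N\|\Delta_r\|_2$, which is summable in $r$.

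This bounds the second moments and shows that the covariances are summable. It also reduces convergence in law to the case of bounded, finitely dependent fields on growing rectangles, where the central limit theorem is classical [Rosén (1969)]. In $H$, one first projects onto a finite-dimensional subspace and applies the same variance bound to the remainder.

It remains to prove tightness in $t$. Let $f=U^\circ_{\theta,t}-U^\circ_{\theta,t'}$ and $\eta=|t-t'|\ge1/n$. Then also $\|\Delta_r\|_q\le C\eta^{1/q}$ for $q=2,4$. The fourth moment bound for independent sums gives

$$\|\mathbb G_nf\|_4\le C\sum_r(1+r)^N\big(\|\Delta_r\|_2+n^{-1/4}\|\Delta_r\|_4\big)\le C\big(\eta^{2/5}+n^{-1/4}\eta^{1/5}\big)\le C\eta^{2/5}.$$

By Kolmogorov's criterion, the linear interpolation of $\mathbb G_nU^\circ_{\theta,t}$ on a grid of mesh $1/n$ is tight in $C[-t_0,t_0]$, uniformly in $\theta$. The indicator is monotone in $t$, so the interpolation error is at most the largest grid increment plus $Cn^{-1/2}$. This is $o_P(1)$. □

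5.5. *Positivity of the variance in Theorem* 3.3. Let $h=(h_1,0)$ be smooth and compactly supported, with (2.6) and $h_1(t)\ne0$. Put

$$s(y):=-\ell(e_0)h_1(x_0)-h_1'(x_0)G_{00}.$$

Differentiation shows that $\sum_i\partial_0s^{(i)}=\sigma_h$ when $\tilde\theta=\theta$, and the terms decay exponentially. By (2.5), each of our test functions satisfies

$$\sum_i\mathrm E[s^{(i)}\,U_\theta u]=-\mathrm E[u\sigma_h].$$

Hence, by Lemma 2.3,

$$\sum_i\mathrm E[s^{(i)}\Lambda_t]=\frac{\beta(t)h_1(t)+\langle\kappa_t,\zeta\rangle-\langle\kappa_t,A^\dagger A\zeta\rangle}{\beta(t)}=h_1(t)\ne0 .$$

By (5.1) and the argument of Section 5.4, $s$ has summable covariances. The Cauchy–Schwarz inequality for long-run covariances now gives $\Sigma(t,t)>0$. □

5.6. *Proof of Theorem* 3.4. Take standard normal errors. If two laws are at Kullback–Leibler divergence at most $C$, every test between them has an error probability of at least $e^{-C}/4$ [Tsybakov (2009), Theorem 2.2]. It suffices to exhibit two such laws for each bound.

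For the first bound, take $m(x)=\alpha x$ and $m(x)=(\alpha+n^{-1/2})x$, with $c_0<\alpha<\rho/(2N)$. The ratio of the two spectral densities is uniformly $1+O(n^{-1/2})$. So are the relative eigenvalues of the two covariance matrices on $\mathcal I$, and the divergence is bounded.

For the second bound, compare $m\equiv0$ with $m(x)=c\eta^4\phi(x/\eta)$, where $\eta=n^{-1/9}$. Here $\phi$ is smooth, supported in $[-1,1]$, with $\phi(0)=1$ and $\int\phi=0$. For small $c$, both models belong to $\Theta_0$.

Under the second model, condition on the errors outside $\mathcal I$. The map $e_{\mathcal I}\mapsto Y_{\mathcal I}$ has derivative $I+Q$, where $Q$ is the restriction of $DG$ to $\mathcal I$ and $\|Q\|\le C\eta^3$. It is therefore a diffeomorphism. By convexity, the divergence from the i.i.d. law is at most

$$\tfrac n2\,\mathrm E[Y_0^2-e_0^2]-\mathrm E\log\det(I+Q).$$

Integration by parts gives $n\,\mathrm E[e_0m(X_0)]=\mathrm E\operatorname{tr}Q$, which cancels the first term in the expansion of the logarithm. The rows of $G-W$ have absolute sums $O(\eta^3)$. So the divergence is at most

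$$Cn\big\{\mathrm Em^2(X_0)+\textstyle\max_{j\sim0}|\mathrm E[m'(X_0)m'(X_j)]|+\eta^6\,\mathrm E|m'(X_0)|\big\}.$$

Put $X^\circ:=We$, so that $|X_k-X_k^\circ|\le C\eta^4$. Then $\mathrm Em^2(X_0)\le C\eta^9$ and $\mathrm E|m'(X_0)|\le C\eta^4$. Replacing $X$ by $X^\circ$ changes the middle term by $O(\eta^{10})$. For $j\sim0$, the variables $X_0^\circ$ and $X_j^\circ$ are independent, and

$$\mathrm Em'(X_0^\circ)=\mathrm E[X_0^\circ m(X_0^\circ)]/(2N)=O(\eta^6).$$

The divergence is thus $O(n\eta^9)=O(1)$, while the two values of $m(0)$ differ by $cn^{-4/9}$. □
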